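\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\et}{\textrm{\'et}}
\newcommand{\Et}{\widetilde{E}}

\begin{document}
\title[Tate classes on Hilbert modular varieties]{A short proof of the Getz-Hahn theorem on\\ Tate classes on Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a nondihedral cuspidal representation of $\GL_2$ of parallel weight two over a totally real Galois number field $E$. For large $\ell$, Getz and Hahn proved that the Tate classes in the $\pi$-part of the $\ell$-adic cohomology of a Hilbert modular variety are algebraic, provided they have Hecke rank at most one over abelian extensions of $E$. We give a direct proof that uses no residual image theorem, no descent of $\pi$ and no twisting correspondences. It works for every $\ell$ and extends to fields that are not Galois.
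\end{abstract}

\maketitle

\section{Introduction and statement of the theorem}\label{intro}

Fix a totally real field $E\subset\Qbar\subset\CC$ of even degree $d$, with Galois closure $\Et$. To a compact open subgroup $U\leq \GL_2(\A_E^\infty)$ is attached the Hilbert modular variety
$$
Y^U:=\mathrm{Sh}(\mathrm{Res}_{E/\QQ}\GL_2,(\CC-\RR)^d)^U,
$$
which is quasi-projective of dimension $d$ over $\QQ$. Fix also a prime $\ell$, and identify $\CC$ with $\Qbar_\ell$ by any isomorphism. We write $\Gal_k:=\Gal(\Qbar/k)$.

Let $\pi$ be a cuspidal automorphic representation of $\GL_2(\A_E)$ whose component at each real place is the weight two discrete series of $\mathrm{PGL}_2(\RR)$. These are the cuspidal representations that occur in cohomology with constant coefficients. Denote by $M^U$ the $\pi^\infty$-isotypic part of $H^d_{\et}(Y^U\times\Qbar,\Qbar_\ell)$, and by $M^{U,ss}$ its semisimplification under $\Gal_\QQ$. As a Hecke module it is a sum of copies of $(\pi^\infty)^U$. The \emph{rank} of a submodule is the number of copies in it.

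Let $A^U\leq M^U(d/2)$ consist of those elements that are classes of algebraic cycles on $Y^U\times\Qbar$ with coefficients in $\Qbar_\ell$. The group $\Gal_\QQ$ acts on $A^U$ through a finite quotient, so we may write
\begin{equation}\label{ss}
M^{U,ss}(d/2)=A^U\oplus\big(M^U(d/2)/A^U\big)^{ss}.
\end{equation}
Averaging over conjugates shows that every element of $(A^U)^{\Gal_k}$ is the class of a cycle defined over $k$.

The Tate conjecture predicts that \eqref{ss} contains no other $\Gal_k$-invariants. For $d=2$ this is known by the work of Harder, Langlands and Rapoport \cite{HLR}, completed for dihedral $\pi$ in \cite{Kl,MR}. Ramakrishnan \cite{Ra} studied the case $d=4$. In general degree the closest result is that of Getz and Hahn \cite[Theorem 1.1]{GH}, which we reprove in the following form:

\begin{thm}\label{thm-main}
Let $\pi$ be nondihedral and let $U$ and $\ell$ be arbitrary. Assume that $M^{U,ss}(d/2)^{\Gal_k}$ has rank at most one whenever $k$ is a finite abelian extension of $\Et$. Then for every number field $k$ this space is spanned by algebraic cycles:
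$$
M^{U,ss}(d/2)^{\Gal_k}=(A^U)^{\Gal_k}.
$$
\end{thm}

In \cite{GH} the field $E$ is Galois over $\QQ$ (see the abstract there), so that $\Et=E$, and $\ell$ is required to be large in terms of $\pi$.

\begin{rems}
(1) The proof in \cite{GH} starts from Dimitrov's theorem on residual images, and counts Tate classes using two lemmas of Ribet and a weight computation. It descends a twist of $\pi$ to a subfield, by a theorem of Lapid and Rogawski and cyclic base change. It then quotes a nonvanishing theorem in intersection homology \cite[Theorem 10.1]{GG}, and returns to $\pi$ by twisting correspondences and newform theory.

We use none of these steps. A subfield $K$ and a character $\chi$ of $\Gal_K$ are read off from one simple factor of the algebraic envelope of the Galois image. The relation they satisfy is exactly what a Rankin-Selberg integral for $\pi$ itself requires, so nothing has to be descended or twisted back. Since the level of the cycle is left free, the local integrals at the bad primes are constants. This makes it possible to prove the nonvanishing in full instead of quoting it.

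(2) The tools are classical, and only this route through them is claimed as new. Lemma \ref{irr} is well known and goes back to Ribet \cite{Ri2} over $\QQ$. Analysis of Galois images by their simple factors appears in \cite{Ri1} and, for Hilbert modular varieties, in \cite{Ne}. The integral in \S\ref{sec-period} is due to Asai \cite{As}; its adelic form is in \cite{HLR,Fl}. Detecting cycles by its residue is the method of \cite{HLR,Ra,GG}, and \eqref{factor} is the familiar splitting of a Rankin-Selberg $L$-function into two Asai $L$-functions.
\end{rems}

The paper is arranged as follows. In \S\ref{sec-env} we find $K$ and $\chi$. In \S\ref{sec-coho} we recall the structure of the cohomology and show that one nonzero period gives enough cycles. Such a period is produced in \S\ref{sec-period}, and \S\ref{sec-main} concludes by comparing dimensions.

\section{Simple factors of the algebraic envelope}\label{sec-env}

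From now on $\pi$ is nondihedral. Its central character $\omega$ has finite order. We identify finite order Hecke characters with Galois characters, matching uniformizers with geometric Frobenius elements. If $\pi$ is unramified at $w$, let $\alpha_w,\beta_w$ be its Satake parameters, and let $q_w$ be the size of the residue field.

By \cite{BlR,T1} there is a continuous representation
$$
\rho:\Gal_E\longrightarrow\GL_2(\Qbar_\ell)
$$
that at almost all $w$ is unramified with geometric Frobenius eigenvalues $q_w^{1/2}\alpha_w$ and $q_w^{1/2}\beta_w$. Thus $\det\rho=\omega\epsilon^{-1}$, where $\epsilon$ is the cyclotomic character. The representation $\rho$ is irreducible \cite[Proposition 3.1]{T2}. Its Frobenius traces are Hecke eigenvalues, so they lie in a fixed number field \cite[\S 2]{Sh}.

\begin{lem}\label{irr}
The restriction of $\rho$ to any open subgroup is irreducible.
\end{lem}

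\begin{proof}
Otherwise, by Clifford's theorem, $\rho$ is a sum of two characters on some open normal subgroup $\Gamma$ of $\Gal_E$, which we may take inside $\ker\omega$. If the characters differ, then $\rho$ is induced from a subgroup of index two. By strong multiplicity one $\pi$ is then isomorphic to its twist by a nontrivial quadratic character, so it is dihedral \cite[Proposition 6.5]{LL}. If the characters agree, consider the large primes $p$ that split completely in the fixed field of $\Gamma$. A Frobenius element above $p$ acts as a scalar of determinant $p$, so has trace $\pm2\sqrt p$. No number field contains infinitely many of these numbers.
\end{proof}

Write $\mathrm{Ind}_{\Gal_E}^{\Gal_\QQ}\rho=\bigoplus_\tau V_\tau$, where $\tau$ runs over $\Gal_\QQ/\Gal_E$. Here $V_1=\rho$ and $\gamma V_\tau=V_{\gamma\tau}$ for $\gamma\in\Gal_\QQ$. The resulting action of $\Gal_\QQ$ on
$$
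V:=\bigotimes_\tau V_\tau
$$
is the \emph{Asai representation}. Let $G$ be the algebraic envelope (Zariski closure) of the image of $\Gal_\QQ$ in $\GL(\bigoplus V_\tau)$. It permutes the $V_\tau$ and acts on $V$. By Lemma \ref{irr} its identity component $G^\circ$ is irreducible on each $V_\tau$. Hence $G^\circ$ is reductive, $V$ is semisimple, and the derived group $D$ of $G^\circ$ maps onto each $\SL(V_\tau)$.

The simple factors of $D$ commute with one another, and the image of each in $\SL(V_\tau)$ is connected and normal. So exactly one of them, say $D_\tau$, acts nontrivially on $V_\tau$. As $\SL_2$ is simply connected, $D_\tau$ maps isomorphically onto $\SL(V_\tau)$. Every simple factor arises in this way, and $\gamma D_\tau\gamma^{-1}=D_{\gamma\tau}$.

\begin{lem}\label{tate}
For every number field $k$ one has $V(d/2)^{\Gal_k}\leq V^D(d/2)$. Equality holds for some finite abelian extension $k$ of $\Et$.
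\end{lem}

\begin{proof}
A line in $V$ that is stable under $\Gal_k$ is stable under $G^\circ$, and $D$ has no nontrivial characters. This gives the inclusion.

For the equality assume $V^D\neq0$. An element $\gamma\in\Gal_{\Et}$ preserves each $V_\tau$, so it acts on each $D_\tau\cong\SL(V_\tau)$ by an inner automorphism. Its image in $G$ is therefore $gz$, where $g\in D$ and $z$ centralizes $D$. By Schur's lemma $z$ is a scalar $z_\tau$ on $V_\tau$, and $z_\tau^2=\det(\gamma|V_\tau)$. So $\Gal_{\Et}$ acts on $V^D$ by the character $\theta(\gamma)=\prod_\tau z_\tau$, and $\theta^2\epsilon^d$ has finite order. Take for $k$ the field cut out by $\theta\epsilon^{d/2}$.
\end{proof}

\begin{prop}\label{field}
Suppose that $\dim V^D=1$. Then there are a subfield $K\leq E$ of index two, with $\Gal(E/K)=\langle\sigma\rangle$, and a finite order Hecke character $\chi$ of $K$ such that
\begin{equation}\label{dual}
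\pi^\sigma\otimes(\chi\circ \mathrm{N}_{E/K})\cong\pi^\vee.
\end{equation}
\end{prop}

\begin{proof}
The normalizer of $D_1$ in $\Gal_\QQ$ contains $\Gal_E$, so it is $\Gal_K$ for some $K\leq E$. Each fibre of $\tau\mapsto D_\tau$ then has $m:=[E:K]$ elements. If $R$ is the standard representation of $\SL_2$, it follows that
$$
V^D\cong\big((R^{\otimes m})^{\SL_2}\big)^{\otimes d/m}.
$$
The action of $-1\in\SL_2$ shows that $m$ is even. Then $(R^{\otimes m})^{\SL_2}\cong\mathrm{End}_{\SL_2}(R^{\otimes m/2})$ is a line, so $R^{\otimes m/2}$ is irreducible. Hence $m=2$.

The group $\Gal_K$ acts on $V_1\otimes V_\sigma$ and normalizes $D_1$. It therefore acts on the line $(V_1\otimes V_\sigma)^{D_1}$, say by the character $\nu$. A generator of this line is an isomorphism $V_1^\vee\to V_\sigma$, whence
$$
\rho^\sigma\cong\rho^\vee\otimes\nu|_{\Gal_E}.
$$
Taking determinants, we see that $\chi:=(\nu\epsilon)^{-1}$ has finite order. Comparing Frobenius eigenvalues gives \eqref{dual} at almost all places, and strong multiplicity one finishes the proof.
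\end{proof}

\section{Cohomology groups and Hirzebruch-Zagier cycles}\label{sec-coho}

The space $H:=\varinjlim_U H^d_{\et}(Y^U\times\Qbar,\Qbar_\ell)$ is an admissible representation of $\GL_2(\A_E^\infty)$, whose $U$-invariants are the cohomology of $Y^U$. Let $M$ be the sum of its subrepresentations isomorphic to $\pi^\infty$; this agrees with the notation $M^U$ above. Like \cite{GH}, we rely on the basic description of $H$ in \cite{Ha} and \cite{BrL}:

\begin{thm}[Harder, Brylinski-Labesse]\label{HBL}
No subquotient of $H/M$ is isomorphic to $\pi^\infty$. For every $U$ there is an isomorphism of Galois and Hecke modules
$$
M^{U,ss}\cong V\otimes(\pi^\infty)^U.
$$
\end{thm}

Other conventions for the canonical model twist $V$ by a character of finite order, which does not affect Lemma \ref{tate}. Until \S\ref{sec-main} the Galois action plays no role, so we pass to Betti cohomology and drop Tate twists.

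Let $K\leq E$ have index two, with $\Gal(E/K)=\langle\sigma\rangle$. Let $J$ be a set consisting of one place of $E$ above each real place of $K$. We say that a cusp form $\phi$ in $\pi$ has \emph{type $J$} if its $\SO_2(\RR)$-weight is $2$ at the places in $J$ and $-2$ at the places in $\sigma J$. These forms make up a copy of $\pi^\infty$. If $\phi$ has type $J$ and is fixed by a neat compact open subgroup $U'$, then
$$
\Omega_\phi:=\phi\left(\begin{pmatrix}y&x\\0&1\end{pmatrix}g^\infty\right)\bigwedge_{w\in J}\frac{dz_w\wedge d\overline z_{\sigma w}}{y_w\,y_{\sigma w}}
$$
is a closed, rapidly decreasing $d$-form on $Y^{U'}(\CC)$. Here $z=x+iy$ lies in the product of $d$ upper half planes and $g^\infty\in\GL_2(\A_E^\infty)$.

Let $Y_K$ be the Hilbert modular variety of $K$ of level $U'_K:=U'\cap\GL_2(\A_K^\infty)$, and let $j:Y_K\to Y^{U'}$ be the natural finite morphism. Each connected component $Z$ of $Y_K(\CC)$ is defined over $\Qbar$ and gives a \emph{Hirzebruch-Zagier cycle} $j_*Z$ of codimension $d/2$. By a \emph{$K$-period} of $\pi$ we mean an integral
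$$
\int_Zj^*\Omega_\phi=(-2i)^{d/2}\int_Z\phi\,\prod_{v|\infty}\frac{dx_v\,dy_v}{y_v^2}
$$
for any choice of $J$, $\phi$, $U'$ and $Z$.

\begin{lem}\label{cycles}
If $\pi$ has a nonzero $K$-period, then $\dim A^U\geq\dim(\pi^\infty)^U$ for every $U$.
\end{lem}

\begin{proof}
Rapidly decreasing forms compute cohomology with compact supports \cite[Theorem 5.2]{Bo}. So for $h\in H$ and $\phi$ of type $J$, both fixed by $U'$, we can set
$$
\langle h,\phi\rangle:=\mathrm{vol}(Y^{U'}(\CC))^{-1}\int_{Y^{U'}(\CC)}h\cup[\overline{\Omega}_\phi].
$$
This pairing is independent of $U'$ and invariant under $\GL_2(\A_E^\infty)$. Since $\pi^\infty$ is unitary and admissible, it defines an equivariant linear map $H\to\pi^\infty$. If $h$ is the class of $j_*Z$, the integral equals $\int_Zj^*\overline\Omega_\phi$. Indeed, $\overline\Omega_\phi$ differs from a compactly supported form by the differential of a rapidly decreasing one, and that differential integrates to zero over $Z$ by Stokes' theorem.

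The classes of cycles of all levels span a subrepresentation $\mathcal Z\leq H$. By hypothesis the map $\mathcal Z\to\pi^\infty$ is nonzero for some $J$, hence onto. By Theorem \ref{HBL}, $\mathcal Z$ cannot embed in $H/M$. Thus $\mathcal Z\cap M$ is nonzero and contains a copy of $\pi^\infty$. Finally $(\mathcal Z\cap M)^U=A^U$, because the average over $U$ of a cycle of deeper level is the pullback of a cycle on $Y^U$.
\end{proof}

\section{Nonvanishing of a period}\label{sec-period}

Let $K$ and $\chi$ satisfy \eqref{dual}, and let $\eta$ be the quadratic character of $E/K$. Choose a nontrivial character $\psi_K$ of $K\backslash\A_K$ and an element $\delta\in E^\times$ of trace zero to $K$. Put $\psi(x):=\psi_K(\mathrm{Tr}_{E/K}(\delta x))$ for $x\in\A_E$. Then for $t\in E$,
\begin{equation}\label{psi}
\psi(t\A_K)=1\quad\text{if and only if}\quad t\in K.
\end{equation}
Let $S$ be a finite set of places of $K$, including the real ones, outside which $E/K$, $\pi$, $\chi$ and $\psi$ are unramified. Write $\varpi_v$ for a uniformizer of $K_v$ and $\lambda_w(n):=\sum_{i=0}^n\alpha_w^i\beta_w^{n-i}$. For $\mu\in\{\chi,\chi\eta\}$ and $\mathrm{Re}(s)$ large, define
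$$
P(s,\mu):=\prod_{v\notin S}\ \sum_{n\geq0}\Big(\prod_{w|v}\lambda_w(n)\Big)\mu(\varpi_v)^nq_v^{-ns}.
$$

\begin{lem}\label{unfold}
The function $P(s,\mu)$ continues meromorphically to $\CC$. If all $K$-periods of $\pi$ vanish, it is holomorphic at $s=1$.
\end{lem}

\begin{proof}
Put $a(y):=\left(\begin{smallmatrix}y&0\\0&1\end{smallmatrix}\right)$. We define a cusp form $\phi(g)=\sum_{t\in E^\times}W(a(t)g)$ in $\pi$ by choosing its $\psi$-Whittaker function $W=\prod_wW_w$. The local facts used here are standard \cite{JL,Bu}.
\begin{itemize}
\item At a real place write $\psi_w(x)=e^{2\pi ic_wx}$. Then $c_{\sigma w}=-c_w$, and we let $J:=\{w:c_w>0\}$. Take the vector of weight $2$ if $w\in J$ and of weight $-2$ otherwise. In both cases $W_w(a(y))$ is $ye^{-2\pi|c_w|y}$ for $y>0$ and $0$ for $y<0$.
\item Above a finite place $v\in S$, the Kirillov model contains $C_c^\infty(E_w^\times)$. Let $W_w(a(y))$ be the characteristic function of a compact open subgroup of $E_w^\times$ whose intersection with $K_v^\times$ lies in $\ker\mu_v$.
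\item Elsewhere take the spherical vector. Then $W_w(a(\varpi_v^n))$ is $q_w^{-n/2}\lambda_w(n)$ for $n\geq0$ and $0$ for $n<0$.
\end{itemize}
Let $U'$ be a neat principal congruence subgroup that fixes $\phi$ and has $\mu(\det U'_K)=1$. Since the weights cancel, the function $F:=\phi\cdot(\mu\circ\det)$ on $\GL_2(\A_K)$ is right invariant under $C:=\SO_2(\RR)^{d/2}U'_K$. It is rapidly decreasing, with central character $\xi:=\chi^2\omega|_{\A_K^\times}$.

Let $B$ be the upper triangular subgroup of $\GL_2$. Define $f_s$ on $\GL_2(\A_K)$ to be zero outside $B(\A_K)C$ and to satisfy
$$
f_s\left(\begin{pmatrix}uy&x\\0&u\end{pmatrix}c\right)=\xi(u)^{-1}|y|^s\qquad(c\in C).
$$
This is well defined: if the displayed triangular matrix lies in $C$, then $|y|=1$ and the scalar matrix $u$ lies in $C$, so $\xi(u)=1$. Form the Eisenstein series $\mathcal E(g,s):=\sum_{\gamma\in B(K)\backslash\GL_2(K)}f_s(\gamma g)$. It continues meromorphically, with moderate growth in $g$ locally uniformly in $s$ away from poles. At $s=1$ it has at most a simple pole, whose residue is a constant function of $g$, equal to zero unless $\xi=1$ (see \cite[\S 5]{GJ} or \cite[\S 3.7]{Bu}). Therefore
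$$
I(s):=\int_{Y_K(\CC)}\mathcal E(\cdot,s)\,(\mu\circ\det)\,j^*\Omega_\phi
$$
is meromorphic, with at most a simple pole at $s=1$. As $\mu\circ\det$ is constant on each component of $Y_K(\CC)$, the residue is a linear combination of $K$-periods.

It remains to compute $I(s)$ for $\mathrm{Re}(s)$ large. Write $\doteq$ for equality up to a nonzero constant. Unfolding $\mathcal E$ gives
\begin{align*}
I(s)&\doteq\int_{\A_K^\times B(K)\backslash\GL_2(\A_K)}F(g)f_s(g)\,dg\\
&\doteq\int_{K^\times\backslash\A_K^\times}\int_{K\backslash\A_K}\phi\begin{pmatrix}y&x\\0&1\end{pmatrix}dx\ \mu(y)|y|^{s-1}d^\times y\\
&\doteq\int_{\A_K^\times}W(a(y))\,\mu(y)|y|^{s-1}d^\times y,
\end{align*}
since by \eqref{psi} the inner integral is $\sum_{t\in K^\times}W(a(ty))$. The last expression is a product of local integrals. The places outside $S$ contribute $P(s,\mu)$, because $\prod_{w|v}q_w=q_v^2$ there. Each finite place in $S$ contributes a positive constant. Each real place contributes $(4\pi|c_w|)^{-s-1}\Gamma(s+1)$, which is finite and nonzero at $s=1$. Both assertions follow.
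\end{proof}

\begin{prop}\label{period}
If \eqref{dual} holds, then $\pi$ has a nonzero $K$-period.
\end{prop}

\begin{proof}
We claim that the partial $L$-functions away from $S$ satisfy
\begin{equation}\label{factor}
P(s,\chi)\,P(s,\chi\eta)\,L^S(2s,\xi)^2=L^S\big(s,\pi\times(\pi^\sigma\otimes\chi\circ\mathrm N_{E/K})\big).
\end{equation}
Fix $v\notin S$ and put $X:=\chi(\varpi_v)q_v^{-s}$. If $v$ splits, with Satake parameters $\alpha,\beta$ and $\alpha',\beta'$ above it, the claim at $v$ is the square of the classical identity
$$
\frac{\sum_n\lambda_w(n)\lambda_{\sigma w}(n)X^n}{1-\alpha\beta\alpha'\beta'X^2}
=\frac1{(1-\alpha\alpha'X)(1-\alpha\beta'X)(1-\beta\alpha'X)(1-\beta\beta'X)}.
$$
If $v$ is inert, with parameters $\alpha,\beta$ above it, the factors of $P(s,\chi)$ and $P(s,\chi\eta)$ are $(1\mp\alpha X)^{-1}(1\mp\beta X)^{-1}$. Both sides of \eqref{factor} then have the factor
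$$
(1-\alpha^2X^2)^{-1}(1-\beta^2X^2)^{-1}(1-\alpha\beta X^2)^{-2}.
$$
This proves the claim.

By \eqref{dual} the right side of \eqref{factor} is $L^S(s,\pi\times\pi^\vee)$, which has a pole at $s=1$ \cite[Proposition 3.6]{JS}. The function $L^S(2s,\xi)$ is holomorphic there. So one of $P(s,\chi)$ and $P(s,\chi\eta)$ has a pole at $s=1$, and Lemma \ref{unfold} yields a nonzero period.
\end{proof}

\section{Proof of the main theorem}\label{sec-main}

We compare the dimension of $A^U$ with that of the space of all Tate classes,
$$
T:=\bigcup_{[k:\QQ]<\infty}M^{U,ss}(d/2)^{\Gal_k}.
$$

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{ss} we have $A^U\leq T$. It suffices to prove that $A^U=T$, for the theorem then follows on taking $\Gal_k$-invariants. We may assume that $T\neq0$.

By Theorem \ref{HBL} and Lemma \ref{tate} we have $T\cong V^D(d/2)\otimes(\pi^\infty)^U$, and $T$ is fixed by $\Gal_k$ for some finite abelian extension $k/\Et$. The hypothesis on the rank thus forces $\dim V^D=1$. Propositions \ref{field} and \ref{period} now provide a subfield $K$ and a nonzero $K$-period of $\pi$. By Lemma \ref{cycles},
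$$
\dim A^U\geq\dim(\pi^\infty)^U=\dim T,
$$
and hence $A^U=T$.
\end{proof}

\end{document}
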